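\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathcal D}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Thick}{\operatorname{Thick}}
\newcommand{\Stable}{\operatorname{Stable}}
\newcommand{\Betti}{\operatorname{Re}}

\title{Generating hypotheses and the regular comodule}
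\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ma and Xu showed that the algebraic generating hypothesis for $BP_*BP$-comodules fails at every prime, both globally and at each positive height, with ghosts whose first $n$ powers have exact order $p^r$. We give a short proof of their theorem. An Adams operation acts on every comodule, and its difference from the identity cannot be nilpotent on the regular comodule $BP_*BP$, even modulo $I_h$. One finite piece of this comodule gives both the global and the local example. The same operation also yields their three types of $\C$-motivic counterexamples, by an argument that is uniform in the prime.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Algebraic generating hypotheses}

Freyd~\cite{Freyd} conjectured that stable homotopy groups detect null maps between finite spectra. Barthel and Heard~\cite[Remark~5.15]{BH} raised the analogous question for $BP_*BP$-comodules. Ma and Xu~\cite{MX} answered it in the negative and also disproved the cellular $\C$-motivic version. We give simpler proofs of their two main theorems, \cite[Theorems~1.2 and~1.3]{MX}, in full strength. No result of~\cite{MX} is used in the proofs.

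\medskip
\noindent\textbf{The global and local categories.}
Fix a prime $p$. All comodules are evenly graded. We write $\Sigma^t$ for the internal shift and $[s]$ for the shift of complexes. Let $\D(BP_*BP)$ be the derived category of comodules, and let $\D_{\mathrm{fin}}(BP_*BP)$ be the thick subcategory generated by the shifts of $BP_*$. Let $\Stable(BP_*BP)$ be Hovey's stable category, and for $h\geq1$ let $L_{K(h)}$ be its algebraic $K(h)$-localization, recalled in Section~\ref{subsec:local}. In each of these categories, a \emph{ghost} is a map that induces zero on $[\Sigma^{2w}\one[s],-]$ for all $s,w\in\Z$, where $\one$ is the unit. The generating hypothesis asserts that ghosts between finite objects vanish. In the local category, finite means compact.

Our source of ghosts is the Adams operation.

\begin{proposition}[Ghosts from the Adams operation]\label{prop:adams}
Let $u$ be an integer prime to $p$. Every object $X$ of $\D(BP_*BP)$ or $\Stable(BP_*BP)$ has a natural endomorphism $\Psi_u$, which acts on $[\Sigma^{2w}BP_*[s],X]$ as multiplication by $u^w$. In particular, if $p^r\cdot\id_X=0$ and $u\equiv1\pmod{p^r}$, then $1-\Psi_u$ is a ghost on $X$.
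\end{proposition}

\begin{theorem}[Global and local algebraic ghosts; Ma--Xu]\label{thm:algebraic}
Let $p$ be a prime and let $h,r,n\geq1$. There are an object $M$ and a ghost $f:M\to M$ with
\[
 p^r\cdot\id_M=0,\qquad p^{r-1}\cdot f^j\ne0\quad(1\leq j\leq n),
\]
where $M$ may be taken to be either
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item a comodule in $\D_{\mathrm{fin}}(BP_*BP)$, or
\item a compact object of $L_{K(h)}\Stable(BP_*BP)$.
\end{enumerate}
Hence $f,\ldots,f^n$ all have exact order $p^r$. In both categories the generating hypothesis fails, and the ideal of ghosts between finite objects is not nilpotent.
\end{theorem}

For (1), we take the subcomodule of $BP_*BP/I_h^r$ generated as a $BP_*$-module by the elements up to some large degree, and we put $f=1-\Psi_{1+p^r}$. For (2), we localize this example. The powers of $f$ are nonzero for the following reason. Modulo $I_h$, the operation $\Psi_u$ acts on $BP_*BP$ by composing the universal strict isomorphism with the series $[u](x)$. For $u=1+p^r$ this series has infinite order under composition, whereas a unipotent operator in characteristic $p$ has finite order.

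\subsection{Motivic counterexamples}

Let $\SH(\C)_{\mathrm{cell}}$ be the cellular motivic stable homotopy category over $\C$, with uncompleted sphere $\one_\C$. Here a ghost is a map inducing zero on all the groups $\pi_{a,b}=[\Sigma^{a,b}\one_\C,-]$. Write $C\tau$ for the cofiber of $\tau$ on the $p$-completed sphere, $\Betti$ for Betti realization, and $S$ for the classical sphere.

\begin{theorem}[Intrinsic and ambient motivic ghosts; Ma--Xu]\label{thm:motivic}
Let $p$ be a prime and let $r,n\geq1$. The category $\SH(\C)_{\mathrm{cell}}$ contains the following.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item A $C\tau$-module $X$, finite cellular over both $C\tau$ and $\one_\C$, and a $C\tau$-linear ghost $\alpha:X\to X$ with $p^r\cdot\id_X=0$ and $p^{r-1}\cdot\alpha^j\neq0$ for $1\leq j\leq n$. If $r=n=1$, eight cells over $\one_\C$ suffice.
\item A $C\tau$-module $Y$ with four cells over $\one_\C$ and a ghost $\beta:Y\to\Sigma^{1,-1}Y$ of exact order $p^r$, such that $[Y,\Sigma^{1,-1}Y]_{C\tau}=0$. Thus $\beta$ is not $C\tau$-linear.
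\item A nonzero ghost $\gamma:Z\to\Sigma^{1,-1}Z$ on the four-cell spectrum $Z=\one_\C/(p^4,p\tau)$. Here $\Betti(Z)\simeq S/p^4\wedge S/p\not\simeq *$ and $\Betti(\gamma)=0$, and $Z$ is not a $C\tau$-module.
\end{enumerate}
\end{theorem}

\noindent\textbf{Earlier work.}
The idea of making ghosts from formal multiplication is due to Ma and Xu. On comodules killed by $p^r$, our $\Psi_{1+p^r}$ is their operation $\Theta_{1+p^r}$. The Bockstein maps in Theorem~\ref{thm:motivic}(2) and~(3) are also theirs. Adams operations in cobordism go back to Novikov~\cite{Novikov}, and their centrality was studied by Araki~\cite{Araki} and by G\'alvez and Whitehouse~\cite{GW}. Burklund~\cite[Proposition~2.5]{Burklund} used them to bound the torsion in the Adams--Novikov $E_2$-term. Proposition~\ref{prop:adams} is a version of his argument with coefficients, and the case $u=-1$ for the sphere also appears in~\cite[Lemma~2.4]{MX}. The principle that a central element $z$ gives a ghost $1-z$ is familiar for group algebras~\cite{BCCM,CW}, and is stated abstractly in the introduction of~\cite{MSXZ}.

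\smallskip
\noindent\textbf{What is simplified.}
The present proof differs from that of~\cite{MX} in three ways.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item We detect the powers of the ghost on the regular comodule. This removes the projective spaces, the identification of their coaction, and the computation of $f^n$ in truncated power series rings. The price is that our comodules are in general larger.
\item We let $\Psi_u$ act on all comodules, rather than only on those killed by $p^r$. It then acts on the whole stable category, and the ghost property is naturality alone. This removes the change of rings for $\Ext$, the passage to $E(h)_*E(h)$, and the comparison of stable with derived mapping groups. The local case needs no second construction.
\item We obtain Theorem~\ref{thm:motivic}(2) and~(3) from one proposition, valid at all primes. The groups of motivic maps containing the Bocksteins are never computed.
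\end{enumerate}

\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:algebraic} contains the whole proof of Proposition~\ref{prop:adams} and Theorem~\ref{thm:algebraic}. Section~\ref{sec:intrinsic} deduces Theorem~\ref{thm:motivic}(1), and Section~\ref{sec:bockstein} proves parts~(2) and~(3).

\section{The algebraic generating hypothesis}\label{sec:algebraic}

We construct $\Psi_u$, apply it to the regular comodule, and then localize.

\subsection{Conventions}\label{subsec:conventions}

Put $A=BP_*=\Z_{(p)}[v_1,v_2,\ldots]$, with Hazewinkel generators, and $\Gamma=BP_*BP=A[t_1,t_2,\ldots]$. An element of degree $2w$ has \emph{weight} $w$, so $v_i$ and $t_i$ have weight $p^i-1$. We use left comodules, with coaction $\psi$.

We need the following standard facts~\cite[Theorem~A2.1.27 and Section~A2.2]{Ravenel}. The Hopf algebroid $(A,\Gamma)$ classifies $p$-typical formal group laws and their strict isomorphisms. Let $F$ be the universal law and $g:\eta_L^*F\to\eta_R^*F$ the universal strict isomorphism. Their coefficients of total degree $i$ in the variables have weight $i-1$. If ring maps $\varphi,\varphi':\Gamma\to R$ classify composable isomorphisms, then the convolution $\varphi*\varphi'=(\varphi\cdot\varphi')\Delta$ classifies the first followed by the second. The ideal $I_h=(p,v_1,\ldots,v_{h-1})$ is invariant, and
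\begin{equation}\label{eq:p-series}
 [p]_F(x)\equiv v_hx^{p^h}+\text{higher terms}\pmod{I_h}.
\end{equation}

Both $\D(\Gamma)$ and $\Stable(\Gamma)$ are localizations of the category of chain complexes of comodules. The first inverts all homology isomorphisms, and the second inverts a smaller class~\cite{Hovey}. In both, short exact sequences give triangles. The category $\Stable(\Gamma)$ is closed symmetric monoidal and is compactly generated by the shifts of $A$ \cite[Section~6]{Hovey}.

\subsection{Ghosts from the Adams operation}

Let $u$ be an integer prime to $p$. On any evenly graded $\Z_{(p)}$-module, let $\sigma$ be multiplication by $u^w$ in weight $w$. It carries $F(x,y)$ to $u^{-1}F(ux,uy)$ and $g(x)$ to $u^{-1}g(ux)$. Therefore $u^{-1}[u]_F(x)$ is a strict isomorphism from $F$ to $\sigma^*F$. It is classified by a graded ring map
\[
 \theta:\Gamma\to A,\qquad \theta\eta_L=\id,\quad\theta\eta_R=\sigma.
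\]

\begin{definition}
For a comodule $L$ and $\ell\in L$ with $\psi(\ell)=\sum a\otimes\ell'$, put
\[
 \Psi_u(\ell)=\sum\theta(a)\,\sigma(\ell').
\]
\end{definition}

This is well defined because $\theta\eta_R=\sigma$, and it is $A$-linear because $\theta\eta_L=\id$. It is natural in $L$, and it multiplies a primitive element of weight $w$ by $u^w$.

\begin{lemma}\label{lem:central}
The map $\Psi_u:L\to L$ is a comodule map. For $L=\Gamma$, it is the $A$-algebra map that carries the series $g(x)$ to $u^{-1}g([u]_{\eta_L^*F}(x))$.
\end{lemma}
\begin{proof}
By coassociativity,
\[
 \psi\Psi_u(\ell)=\sum(\eta_L\theta*\sigma)(a)\otimes\sigma(\ell'),\qquad
 (1\otimes\Psi_u)\psi(\ell)=\sum(\id*\eta_R\theta)(a)\otimes\sigma(\ell').
\]
The two convolutions classify the isomorphisms $u^{-1}g([u]_{\eta_L^*F}(x))$ and $u^{-1}[u]_{\eta_R^*F}(g(x))$ out of $\eta_L^*F$. These agree because $g$ is a homomorphism. On $\Gamma$, the map $\Psi_u$ is by definition the first convolution.
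\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adams}]
Apply $\Psi_u$ termwise to complexes. A natural endomorphism of the identity functor descends to any localization, hence to $\D(\Gamma)$ and $\Stable(\Gamma)$. On $\Sigma^{2w}A[s]$ it is multiplication by $u^w$. For $y:\Sigma^{2w}A[s]\to X$, naturality gives $\Psi_u\circ y=y\circ\Psi_u=u^wy$.
\end{proof}

\subsection{The regular comodule and composites of ghosts}

Fix $h,r\geq1$, and put
\[
 I=I_h,\qquad u=1+p^r,\qquad f=1-\Psi_u.
\]
Let $\Gamma_d\subset\Gamma$ be the free left $A$-module on the monomials in the $t_i$ of weight at most $d$. It has finite rank. It is a subcomodule, because $\Delta$ preserves weight and $\Gamma$ vanishes in negative weights. Our examples are the comodules
\[
 M_d=\Gamma_d/I^r\Gamma_d.
\]
Since $I$ is generated by a regular sequence, $I^j/I^{j+1}$ is free over $A/I$ on the monomials of degree $j$ in $p,v_1,\ldots,v_{h-1}$.

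\begin{lemma}\label{lem:finite}
The comodule $M_d$ is a finite iterated extension of shifts of $A/I$. In particular, it lies in $\D_{\mathrm{fin}}(\Gamma)$.
\end{lemma}
\begin{proof}
The comodules $I^j\Gamma_d/I^{j+1}\Gamma_d$ are free of finite rank over $A/I$. In any such comodule, a basis element of least weight is primitive for degree reasons. It spans a shift of $A/I$, and the quotient is free of smaller rank. Induction proves the first claim. For the second, $A/I_{j+1}$ is the cofiber of $v_j$ on $A/I_j$, where $v_0=p$ and $I_0=0$.
\end{proof}

\begin{lemma}\label{lem:regular}
For every $n\geq1$, there is a $d$ such that $p^{r-1}f^n$ is nonzero on $v_h^{-1}M_d$.
\end{lemma}
\begin{proof}
First work modulo $I$, and let $q\geq n$ be a power of $p$. By Lemma~\ref{lem:central}, the $q$-th power of $\Psi_u$ carries $g(x)$ to $g([u^q]_{\eta_L^*F}(x))$. The counit sends these two series to $x$ and
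\[
 [u^q]_F(x)=x+_F[u^q-1]_F(x).
\]
They are different, because by \eqref{eq:p-series} the leading coefficient of $[u^q-1]_F(x)$ is a unit times a power of $v_h$. So $f^q=1-\Psi_u^q$ is nonzero on $\Gamma/I\Gamma$. Hence $f^n$ is nonzero on $\Gamma_d/I\Gamma_d$ for some $d$.

This module has no $v_h$-torsion. Multiplication by $p^{r-1}$ embeds it in $M_d$, since $p^{r-1}$ is a basis element of $I^{r-1}/I^r$. The embedding commutes with $f$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}\textup{(1)}]
Take $M=M_d$, with $d$ as in Lemma~\ref{lem:regular}. It is finite by Lemma~\ref{lem:finite} and is killed by $p^r$, so $f$ is a ghost by Proposition~\ref{prop:adams}. The map $p^{r-1}f^n$ is nonzero on homology. Hence $p^{r-1}f^j\ne0$ for all $j\leq n$.
\end{proof}

\begin{example}\label{ex:small}
For $h=r=n=1$, one can take $d=p-1$. Then $M_d$ is free over $A/p$ on $1$ and $t_1$. Applying $\theta$ to $\eta_R(v_1)=v_1+pt_1$ gives
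\[
 \theta(t_1)=\frac{(1+p)^{p-1}-1}{p}\,v_1\equiv-v_1\pmod p.
\]
Since $\Delta(t_1)=t_1\otimes1+1\otimes t_1$, we get $f(t_1)=v_1\neq0$. This is the rank-two example of~\cite{MX}.
\end{example}

\subsection{Local algebraic ghosts}\label{subsec:local}

Let $L_h$ be the finite localization of $\Stable(\Gamma)$ whose kernel is the localizing subcategory generated by the shifts of $A/I_{h+1}$. Like every finite localization, it is smashing. The functor $L_{K(h)}$ is $L_h$ followed by completion at $I_h$ \cite[Section~6, especially Definition~6.13]{BH}. Equivalently, it is the Bousfield localization whose acyclic objects are those $W$ with $L_h(W\otimes A/I_h)=0$. The next lemma is a standard formal fact, and we include its proof.

\begin{lemma}\label{lem:local}
If $M$ lies in the thick subcategory generated by the shifts of $A/I_h$, then $L_hM$ is a compact object of $L_{K(h)}\Stable(\Gamma)$.
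\end{lemma}
\begin{proof}
Let $W$ be acyclic. Then $L_h(W\otimes M)=0$. The dual $DM$ is a retract of $DM\otimes M\otimes DM$, so also $L_h(W\otimes DM)=0$. Thus $[W,L_hM]=[W\otimes DM,L_hA]=0$, and $L_hM$ is $K(h)$-local.

Now let $X=\bigoplus X_i$ be a sum of $K(h)$-local objects. The fiber $W$ of $X\to L_{K(h)}X$ is acyclic and $L_h$-local, so $W\otimes DM=0$. Since $M$ is compact in $\Stable(\Gamma)$,
\[
 [L_hM,L_{K(h)}X]=[M,L_{K(h)}X]=[M,X]=\bigoplus[M,X_i]=\bigoplus[L_hM,X_i].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}\textup{(2)}]
Take $M=L_hM_d$, with $d$ as in Lemma~\ref{lem:regular}. By Lemmas~\ref{lem:finite} and~\ref{lem:local}, it is a compact local object, and it is killed by $p^r$. Maps to $M$ from shifts of $L_{K(h)}A$ are the same as maps from shifts of $A$. So $f=1-\Psi_u$ is a ghost on $M$ by Proposition~\ref{prop:adams}.

The functor $X\mapsto v_h^{-1}H_*(X)$ is homological, preserves sums, and kills $A/I_{h+1}$. It therefore inverts the map $M_d\to M$, which commutes with $f$. By Lemma~\ref{lem:regular}, it takes $p^{r-1}f^n:M\to M$ to a nonzero map.
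\end{proof}

\section{Intrinsic motivic realizations}\label{sec:intrinsic}

We use the theorem of Gheorghe, Wang, and Xu \cite[Theorems~1.1 and~1.13, Proposition~1.10]{GWX}. It identifies the bounded derived category of even comodules over the $p$-completion of $(A,\Gamma)$ with a full stable subcategory of $C\tau$-modules. The weight-$w$ shift of the unit corresponds to $\Sigma^{2w,w}C\tau$. On the heart, the equivalence is given by $\mathrm{MGL}$-homology of the underlying spectrum.

A comodule $L$ killed by a power of $p$ is a comodule over the completion, with the same cobar complex. It thus determines a $C\tau$-module $X(L)$. The functor $X(-)$ is additive, takes short exact sequences to cofiber sequences, and satisfies
\begin{equation}\label{eq:comparison}
 X(A/p^k)\simeq C\tau/p^k,\qquad \pi_{a,b}X(L)\cong\Ext_\Gamma^{2b-a,2b}(A,L),
\end{equation}
naturally in $L$. It remains faithful after forgetting the module structure, because $\mathrm{MGL}$-homology recovers $L$.

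The Moore spectrum $\one_\C/p^k$ is also the mod $p^k$ reduction of the completed sphere. So $\tau$ defines a map $\Sigma^{0,-1}\one_\C/p^k\to\one_\C/p^k$ with cofiber $C\tau/p^k$. In particular, $C\tau/p^k$ has four cells over $\one_\C$.

\begin{proof}[Proof of Theorem~\ref{thm:motivic}\textup{(1)}]
Let $(M_d,f)$ be the example of Theorem~\ref{thm:algebraic}(1) with $h=1$, and put $X=X(M_d)$ and $\alpha=X(f)$. By \eqref{eq:comparison}, $\alpha$ is a ghost. Additivity and faithfulness give $p^r\cdot\id_X=0$ and $p^{r-1}\alpha^j\neq0$ for $j\leq n$. By Lemma~\ref{lem:finite}, $X$ is a finite iterated extension of shifts of $C\tau/p$, so it is finite cellular over both $C\tau$ and $\one_\C$. In Example~\ref{ex:small} there are two such shifts, which gives eight cells.
\end{proof}

\section{Four-cell Bockstein ghosts}\label{sec:bockstein}

Fix $k\geq1$ and put $Q=\one_\C/p^k$.

\begin{definition}
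For an integer $c$, define the four-cell spectrum $Z_c$ by the cofiber sequence
\[
 \Sigma^{0,-1}Q\xrightarrow{c\tau}Q\xrightarrow{i}Z_c\xrightarrow{q}\Sigma^{1,-1}Q.
\]
Its \emph{Bockstein} is $\beta_c=(\Sigma^{1,-1}i)\,q:Z_c\to\Sigma^{1,-1}Z_c$.
\end{definition}

\begin{proposition}\label{prop:bockstein}
For every $c$, the map $2c^2\beta_c$ is a ghost, and $p^{k-1}\beta_c\neq0$.
\end{proposition}
\begin{proof}
We have $Z_1=X(A/p^k)$. The operation $\Psi_{-1}$ is the identity on $A/p^k$. By Proposition~\ref{prop:adams}, it also acts on $\Ext_\Gamma^{s,2b}(A,A/p^k)$ as $(-1)^b$. So \eqref{eq:comparison} gives $2\cdot\pi_{a,b}Z_1=0$ for odd $b$. The map $\beta_1$ sends $\pi_{a,b}Z_1$ to $\pi_{a-1,b+1}Z_1$, and one of these two weights is odd. Hence $2\beta_1$ is a ghost. By exactness, this says:
\[
 \text{if $x\in\pi_{*,*}Q$ and $\tau x=0$, then $2x$ is divisible by $\tau$.}
\]
Now let $z\in\pi_{*,*}Z_c$ and $x=q_*z$. Then $\tau(cx)=0$, so $2cx$ is divisible by $\tau$. Thus $2c^2x$ is divisible by $c\tau$ and is killed by $i_*$. This proves that $2c^2\beta_c$ is a ghost.

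For the second claim, smash with $C\tau$ in the $p$-complete category. The map $c\tau$ becomes null, so $q$ acquires a section and $i$ a retraction. The identity of $\Sigma^{1,-1}C\tau/p^k$ therefore factors through $C\tau\wedge\beta_c$. It is not killed by $p^{k-1}$, since $\pi_{0,0}(C\tau/p^k)=\Z/p^k$ by \eqref{eq:comparison}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motivic}\textup{(2)}]
Choose $k$ so that $p^k$ is the $p$-part of $2p^r$, and put $Y=Z_1$ and $\beta=2\beta_1$. Since $Y=X(A/p^k)$ is killed by $p^k$, Proposition~\ref{prop:bockstein} shows that $\beta_1$ has exact order $p^k$. Hence $\beta$ is a ghost of exact order $p^r$.

The cofiber sequence $C\tau\xrightarrow{p^k}C\tau\to Y$ gives an exact sequence
\[
 \pi_{0,1}Y\longrightarrow[Y,\Sigma^{1,-1}Y]_{C\tau}\longrightarrow\pi_{-1,1}Y.
\]
The outer groups are $\Ext^{s,2}_\Gamma(A,A/p^k)$ for $s=2,3$. They vanish because the $s$-th term of the normalized cobar complex lies in internal degrees at least $2s$.
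\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motivic}\textup{(3)}]
Take $k=4$, $Z=Z_p$, and $\gamma=p^3\beta_p$. Since $2p^2$ divides $p^3$ in $\Z_{(p)}$, Proposition~\ref{prop:bockstein} shows that $\gamma$ is a nonzero ghost.

After $p$-completion, Betti realization sends $\tau$ to the identity~\cite{DI}. So $\Betti(Z)$ is the cofiber of $p$ on $S/p^4$, which is $S/p^4\wedge S/p\not\simeq*$. Moreover, $p\cdot\Betti(i)=\Betti(i\circ p\tau)=0$, so $\Betti(\gamma)=0$. Finally, $C\tau\wedge Z$ is built from two shifts of $C\tau/p^4$ and therefore has contractible realization. Hence $Z$ is not a retract of $C\tau\wedge Z$, and it cannot be a $C\tau$-module.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Araki}
S.~Araki, \emph{Multiplicative operations in $BP$ cohomology}, Osaka J. Math. \textbf{12} (1975), 343--356.

\bibitem{BH}
T.~Barthel and D.~Heard, \emph{Algebraic chromatic homotopy theory for $BP_*BP$-comodules}, arXiv:1708.09261.

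\bibitem{BCCM}
D.~J. Benson, S.~K. Chebolu, J.~D. Christensen, and J.~Min\'a\v{c}, \emph{The generating hypothesis for the stable module category of a $p$-group}, J. Algebra \textbf{310} (2007), 428--433.

\bibitem{Burklund}
R.~Burklund, \emph{How big are the stable homotopy groups of spheres?}, with an appendix joint with A.~Senger, arXiv:2203.00670.

\bibitem{CW}
J.~D. Christensen and G.~Wang, \emph{Ghost numbers of group algebras}, arXiv:1301.5740.

\bibitem{DI}
D.~Dugger and D.~C. Isaksen, \emph{The motivic Adams spectral sequence}, Geom. Topol. \textbf{14} (2010), 967--1014.

\bibitem{Freyd}
P.~Freyd, \emph{Stable homotopy}, Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966, 121--172.

\bibitem{GW}
I.~G\'alvez and S.~Whitehouse, \emph{Infinite sums of Adams operations and cobordism}, arXiv:math/0406363.

\bibitem{GWX}
B.~Gheorghe, G.~Wang, and Z.~Xu, \emph{The special fiber of the motivic deformation of the stable homotopy category is algebraic}, Acta Math. \textbf{226} (2021), 319--407.

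\bibitem{Hovey}
M.~Hovey, \emph{Homotopy theory of comodules over a Hopf algebroid}, Contemp. Math. \textbf{346}, Amer. Math. Soc., 2004, 261--304.

\bibitem{MSXZ}
S.~Ma, X.~D. Shi, Z.~Xu, and S.~Zhang, \emph{Equivariant generating hypotheses for finite groups}, arXiv:2609.24390.

\bibitem{MX}
S.~Ma and Z.~Xu, \emph{Generating hypotheses along the motivic deformation}, arXiv:2609.15253.

\bibitem{Novikov}
S.~P. Novikov, \emph{The methods of algebraic topology from the viewpoint of cobordism theory}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{31} (1967), 855--951.

\bibitem{Ravenel}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\end{thebibliography}
\end{document}
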